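\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title{Simon's $L^2$ conjecture holds for a typical potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Main results}

This paper concerns the operator $H=-\Delta+V$ in $L^2(\R^d)$, $d\geq2$, where $V$ is a bounded real potential subject only to the condition
\begin{equation}\label{simon}
\int_{\R^d}\frac{V^2(x)}{(1+|x|)^{d-1}}\,dx<\infty .
\end{equation}
Let us say that $H$ has \emph{full a.c.\ spectrum} if its absolutely continuous spectrum has infinite multiplicity at almost every point of $[0,\infty)$. Simon \cite[Problem 8]{Simon} conjectured that \eqref{simon} implies this property. Becker and Yang \cite{BY} have recently found potentials satisfying \eqref{simon} for which the spectrum is pure point. We show that in dimensions $d\geq3$ counterexamples are exceptional: there is one small random perturbation that destroys each of them.

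\begin{theorem}\label{t1}
Let $d\geq3$ and $\varepsilon>0$. There is a random real potential $Q_\omega\in C^\infty(\R^d)$, satisfying
$$
\sup_x|Q_\omega(x)|\leq\varepsilon,\qquad \int_{\R^d}\frac{Q_\omega^2(x)}{(1+|x|)^{d-1}}\,dx\leq\varepsilon\qquad\text{for all }\omega,
$$
with the following property. For every bounded real $V$ obeying \eqref{simon} and every real $\alpha\neq0$, the operator $-\Delta+V+\alpha Q_\omega$ has full a.c.\ spectrum with probability one.
\end{theorem}

Since $Q_\omega$ does not depend on $V$, this is a statement about almost every potential in the sense of prevalence \cite{HSY}. We use the version of this notion for convex sets, due to Anderson and Zame \cite{AZ}. Let $\mathcal K\ni0$ be a closed convex subset of a Hilbert space. A Borel set $\mathcal N\subset\mathcal K$ is \emph{shy} in $\mathcal K$ if, for every $\varepsilon>0$, some Borel probability measure with compact support in $\varepsilon\mathcal K\cap\{\|V\|<\varepsilon\}$ vanishes on all translates of $\mathcal N$. The set $\mathcal K\setminus\mathcal N$ is then \emph{prevalent}. Prevalent sets are dense, and their countable intersections are prevalent. In a finite-dimensional convex body they are the sets of full measure.

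For $a>1$ and $M>0$, let $\mathcal K_{a,M}$ be the set of all $V$ with $|V|\leq M$ in the real Hilbert space $L^2(\R^d,(1+|x|)^{-a}dx)$. Simon's exponent turns out to be the exact threshold for typical potentials.

\begin{theorem}\label{t2}
Let $d\geq3$, $a>1$ and $M>0$. The potentials $V$ for which $-\Delta+V$ has full a.c.\ spectrum form a prevalent subset of $\mathcal K_{a,M}$ if and only if $a\leq d-1$.
\end{theorem}

For $d=1$, condition \eqref{simon} means that $V\in L^2$, and then the a.c.\ spectrum covers $[0,\infty)$ by the theorem of Deift and Killip \cite{DK}. The positive results in higher dimensions require additional structure. Denisov \cite{D04} and Laptev, Naboko and Safronov \cite{LNS} treated oscillating potentials. Perelman \cite{P} assumed decay of the angular derivatives. Bourgain \cite{B} considered decaying random potentials with independent centred values. The survey \cite{Dsurvey} describes further results.

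Our starting point is Safronov's paper \cite{Saf}. It shows that the a.c.\ spectrum of $-\Delta+\alpha V$ covers $[0,\infty)$ for almost every $\alpha$, provided that \eqref{simon} holds with $V$ replaced by the full gradient of its radial primitive. No assumption on derivatives or oscillation appears in Theorems~\ref{t1} and~\ref{t2}. In exchange, the word ``typical'' refers to the potential and not only to the coupling constant.

The perturbation in Theorem~\ref{t1} does not tend to zero at infinity. If $V$ decays somewhat faster than \eqref{simon} requires, then it can be chosen to decay. A smooth nonincreasing function $\delta:[0,\infty)\to(0,1]$ will be called a \emph{rate} if
\begin{equation}\label{rate}
|\delta^{(j)}(t)|\leq\frac{C\delta(t)}{(1+t)^j}\quad(j=1,2),\qquad \delta(t)\geq c(1+t)^{-\sigma}\quad\text{for some }\sigma<1 .
\end{equation}
Let $X_\delta$ be the space of real potentials such that
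$$
\sup_x\frac{|V(x)|}{\delta(|x|)}<\infty,\qquad \|V\|_\delta^2:=\int_{\R^d}\frac{V^2(x)\,dx}{\delta(|x|)(1+|x|)^{d-1}}<\infty .
$$

\begin{theorem}\label{t3}
Let $d\geq2$, let $\delta$ be a rate and let $\varepsilon>0$. There is a random real $Q_\omega\in C^\infty(\R^d)$ with $|Q_\omega(x)|\leq\varepsilon\delta(|x|)$ such that, for every $V\in X_\delta$ and every real $\alpha\ne0$, the operator $-\Delta+V+\alpha Q_\omega$ has full a.c.\ spectrum with probability one.

If $d\geq3$, or if $d=2$ and $\int_1^\infty\sqrt{\delta(t)}\,t^{-1}dt<\infty$, then one can also arrange that $\|Q_\omega\|_\delta\leq\varepsilon$. In this case, for every $M>0$, full a.c.\ spectrum is prevalent in the set $\{V\in X_\delta:\,|V(x)|\leq M\delta(|x|)\}$ with the norm $\|\cdot\|_\delta$.
\end{theorem}

Theorem~\ref{t1} is the case $\delta\equiv1$. In the plane, one obtains prevalence for $\delta(t)=(1+t)^{-\sigma}$, $0<\sigma<1$, and for $\delta(t)=\log^{-3}(e+t)$.

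For potentials with power decay no randomness is needed. The pointwise form of Simon's conjecture is true after one fixed long-range potential has been added to the Laplacian.

\begin{theorem}\label{t4}
Let $d\geq2$, $1/2<\gamma\leq1$, $0<\sigma<2\gamma-1$ and $\varepsilon>0$. There is a real $Q\in C^\infty(\R^d)$, satisfying \eqref{simon} and
$$
|Q(x)|+|x\cdot\nabla Q(x)|\leq\varepsilon(1+|x|)^{-\sigma},
$$
such that $-\Delta+Q+V$ has full a.c.\ spectrum for \emph{every} real measurable $V$ with $\sup_x(1+|x|)^\gamma|V(x)|<\infty$.
\end{theorem}

The perturbations consist of thin waveguides along rays. By \eqref{simon}, $V$ is square integrable near almost every ray, and we prove that such a potential lets the lowest mode of a guide escape to infinity. At positive energies this mode is embedded in the continuum. The potential couples it to the space outside the guide, where $V$ may be much larger than the depth of the guide, so the problem is not one-dimensional. We give the depth an imaginary part proportional to that of the energy. This makes the guided mode the most slowly decaying wave in the whole space, and a weighted energy identity then determines its amplitude.

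Several ingredients have predecessors. The passage from complex energies to the spectral measure goes back to Killip \cite{Killip} and Denisov \cite{D04}. The idea of moving a coupling constant together with the spectral parameter is due to Denisov \cite{D08} and is central in \cite{Saf}. Strips, and $L^2$ conditions along paths in a tree, are treated in \cite{D06}, and potentials decaying in a cone in \cite{SaSt}. Waves that follow a transverse ground state also appear in \cite{BY}, where they are led to a reflecting barrier.

Let us also say what is not proved. We do not exclude singular spectrum. For $d=2$ and $\delta\equiv1$ our perturbation violates \eqref{simon}, since each guide contributes a logarithmically divergent integral. Prevalence in the exact class \eqref{simon} is therefore not established in the plane. Finally, $Q$ in Theorem~\ref{t4} decays more slowly than $V$, so that theorem does not give prevalence in the class $O(|x|^{-\gamma})$.

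\section{Auxiliary material}

{\it Notations.} We put $n=d-1$. Once a unit vector $e\in\R^d$ is chosen, we write $x=(t,y)$, where $t=x\cdot e$ and $y\in\R^n$ is the component orthogonal to $e$. We set $D=-i\partial_t$. Inner products are linear in the first argument, and $\mathcal H^j$ are the Sobolev spaces. A rate $\delta$ is fixed, and $\delta_\infty=\lim_{t\to\infty}\delta(t)$. Note that \eqref{rate} gives $\delta(t)\leq C\delta(2t)$.

\medskip

The multiplicity function of the absolutely continuous part of a self-adjoint operator $H$ is denoted by $\mult(E)$.

\begin{lemma}\label{lmult}
For any vectors $h_1,\dots,h_N$ and almost every $E$, the matrix with entries
$$
\eta\bigl((H-E-i\eta)^{-1}h_j,(H-E-i\eta)^{-1}h_l\bigr)
$$
has a limit as $\eta\downarrow0$, and the rank of the limit is at most $\mult(E)$. The supremum of these ranks over the finite subsets of a countable dense set equals $\mult(E)$ for almost every $E$.
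\end{lemma}

This is standard. The entries are $\pi$ times the Poisson integrals of spectral measures. By Fatou's theorem, the limit is $\pi$ times the Gram matrix of the vectors $h_j(E)$ in the direct integral representation of the absolutely continuous part of $H$.

The resolvent of $-\Delta+V$ is strongly continuous in $V$ on uniformly bounded sets of potentials with the $L^2_{\rm loc}$ topology. Hence the lemma provides a version of $\mult(E)$ that is a Borel function of $(E,V)$ on such sets. This justifies our uses of Fubini's theorem. It also shows that the potentials with full a.c.\ spectrum form a Borel set.

In the next lemma, $I$ and $J$ are compact intervals and $\theta\geq0$. A \emph{test function} is a smooth function with compact support in the interior of $I\times J$. If $\theta=0$, we allow $J$ to be a point. In that case $ds$ is the unit mass at this point, and test functions are supported in the interior of $I$.

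\begin{lemma}\label{lbv}
Let each function $\Phi_m(z,s)$, $m=1,2,\dots$, be holomorphic near the set of points $(E+i\tau,s-i\theta\tau)$ with $(E,s)\in I\times J$ and $0\leq\tau\leq\tau_0$. Suppose that $|\Phi_m|\leq C\tau^{-2}$ and $\Phi_m\to0$ at all such points with $\tau>0$. Then $\iint\Phi_m(E,s)\psi(E,s)\,dE\,ds\to0$ for every test function $\psi$.
\end{lemma}

\begin{proof}
Put
$$
I_j(\tau)=\iint\Phi_m(E+i\tau,s-i\theta\tau)\,(-i\partial_E+i\theta\partial_s)^j\psi\,dE\,ds .
$$
Integration by parts gives $I_j'=I_{j+1}$. By Taylor's formula,
$$
I_0(0)=I_0(\tau_0)-\tau_0I_1(\tau_0)+\frac{\tau_0^2}2I_2(\tau_0)-\frac12\int_0^{\tau_0}\tau^2I_3(\tau)\,d\tau .
$$
Each term on the right tends to zero by dominated convergence.
\end{proof}

We now describe the cross-section of a guide. Fix a radial function $F\in C_0^\infty(\R^n)$ such that $F=1$ for $|y|\leq1$, $0\leq F<1$ for $|y|>1$, and $F=0$ for $|y|\geq2$. Put
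$$
W=1-F,\qquad K_g=-\Delta+gW\quad\text{in }L^2(\R^n).
$$
Let $\Lambda_1<\Lambda_2$ be the two lowest Dirichlet eigenvalues of the unit ball in $\R^n$. For $g>\Lambda_1$, the operator $K_g$ has a simple lowest eigenvalue $\mu(g)\in(0,\Lambda_1]$ with a positive normalized eigenfunction $\varphi_g$. Moreover, $\mu'(g)=(W\varphi_g,\varphi_g)\in[0,1]$.

\begin{lemma}\label{lgap}
We have $g\mu'(g)\to0$ as $g\to\infty$. There are $g_*>\Lambda_1+4$ and $c_0>0$ such that
$$
\bigl((K_{g_1}-\mu(g))\xi,\xi\bigr)\geq c_0\|\xi\|_{\mathcal H^1}^2\qquad\text{if }g,g_1\geq g_*,\quad\xi\in\mathcal H^1(\R^n),\quad\xi\perp\varphi_g .
$$
\end{lemma}

\begin{proof}
Suppose that $g_m\to\infty$, $\|\xi_m\|=1$, and $(K_{g_m}\xi_m,\xi_m)$ is bounded. Then $(W\xi_m,\xi_m)\to0$. By Rellich's theorem, a subsequence converges in $L^2$, and weakly in $\mathcal H^1$, to a function in $\mathcal H^1_0$ of the unit ball. Apply this to $\varphi_g$. Since $\mu(g)\leq\Lambda_1$, we find that $\varphi_g$ tends to the Dirichlet ground state and $\|\nabla\varphi_g\|^2\to\Lambda_1$. Consequently $g(W\varphi_g,\varphi_g)\to0$.

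The same compactness shows that $(K_{g_1}\xi,\xi)\geq\frac12(\Lambda_1+\Lambda_2)\|\xi\|^2$ for $\xi\perp\varphi_g$ and all large $g,g_1$. Otherwise we would obtain a unit vector in $\mathcal H_0^1$, orthogonal to the Dirichlet ground state, with energy less than $\Lambda_2$. Therefore
$$
\bigl((K_{g_1}-\mu(g))\xi,\xi\bigr)\geq\frac{\Lambda_2-\Lambda_1}{\Lambda_2+\Lambda_1}(K_{g_1}\xi,\xi)\geq c_0\|\xi\|^2_{\mathcal H^1}.\qedhere
$$
\end{proof}

By analytic perturbation theory \cite[Chapter VII]{Kato}, $\mu(g)$ and $\varphi_g$ extend holomorphically to a complex neighbourhood of any compact subinterval of $[g_*,\infty)$. The identity $\int\varphi_g^2\,dy=1$ persists there. The function $\varphi_g$ is smooth and radial. For $|y|\geq2$ it is a multiple of the decaying radial solution of $\Delta\varphi=(g-\mu(g))\varphi$. Together with Cauchy's estimates, this gives
\begin{equation}\label{decay}
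|\nabla_y^l\partial_g^j\varphi_g(y)|\leq C_{j,l}\,e^{-|y|}
\end{equation}
in a sufficiently small neighbourhood of the subinterval.

Fix a smooth function $\kappa:\R\to[0,1]$ with $\kappa(t)=0$ for $t\leq1$ and $\kappa(t)=1$ for $t\geq2$. The \emph{guide} with direction $e$, width $\rho>0$ and starting point $t_0\geq1$ is the potential
\begin{equation}\label{guide}
P(t,y)=\kappa(t/t_0)\,\delta(t)\,F\bigl(y/\ell(t)\bigr),\qquad \ell(t)=\rho\,\delta(t)^{-1/2},
\end{equation}
extended by zero to $t<0$. By \eqref{rate}, $\ell(t)\leq C\rho\sqrt t$ for $t\geq1$. We measure the size of a potential $U$ near the guide by the function $b_U\geq0$ defined by
\begin{equation}\label{b}
b_U(t)^2=\frac1{\delta(t)^2\ell(t)^n}\int_{\R^n}U(t,y)^2e^{-2|y|/\ell(t)}\,dy .
\end{equation}

\begin{lemma}\label{ldir}
Fix $\rho>0$.

{\rm(i)} If $|U(x)|\leq M\delta(|x|)$ and $U=0$ in a cone $\{|y|<c\,t\}$, then $b_U(t)\leq CMe^{-c'\sqrt t}$ for $t\geq1$. The constants $C,c'>0$ do not depend on $U$.

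{\rm(ii)} If $V\in X_\delta$, then $\int_1^\infty\delta\,b_V^2\,dt<\infty$ for almost every direction $e$.
\end{lemma}

\begin{proof}
Part (i) follows from $\delta(|x|)\leq\delta(t)$ and $\ell(t)\leq C\rho\sqrt t$. In view of (i), only the region $|y|<t$ matters in (ii). In this region $\delta(t)$ and $\ell(t)$ are comparable to $\delta(|x|)$ and $\ell(|x|)$. For fixed $x$, the length $|y|$ is $|x|$ times the sine of the angle between $x$ and $e$. Hence
$$
\int_{\{e:\ |y|<t\}}\ell(t)^{-n}e^{-2|y|/\ell(t)}\,de\leq C|x|^{-n}.
$$
The contribution of this region to $\int\!\int_1^\infty\delta\,b_V^2\,dt\,de$ is therefore at most $C\|V\|_\delta^2$.
\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t3} and \ref{t4}}

All three theorems are derived from a statement about one guide. Consider the operator
$$
H_s=-\Delta+U-sP,
$$
where $P$ is given by \eqref{guide}. We assume that $U$ is real and that, for some numbers $M_1,T_1,M>0$ and some function $b$,
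\begin{gather}
|U(t,y)|\leq M_1\delta(|t|)\ \text{ for all }t,\qquad U(t,y)\geq-M\delta(t)\ \text{ for }t\geq T_1,\label{U1}\\
b_U(t)\leq b(t)\ \text{ for }t\geq1,\qquad\int_1^\infty\delta\,b^2\,dt<\infty .\label{U2}
\end{gather}
The energy $E$ ranges over a compact interval $I\subset(0,\infty)$, and the depth $s$ over a set $J\subset(0,\infty)$. We treat two cases:
\begin{itemize}
\item[(A)] $J$ is a single point $s$, and $s>M$;
\item[(B)] $J$ is a nondegenerate compact interval, and $M$ is arbitrary.
\end{itemize}

For $t\geq2t_0$, the transverse part of $-\Delta-sP$ is $h(t)=-\Delta_y-s\delta F(y/\ell)$. If $(\mathcal D_t\xi)(y)=\ell^{-n/2}\xi(y/\ell)$, then
$$
\mathcal D_t^{-1}h(t)\mathcal D_t=\ell^{-2}K_g-s\delta,\qquad g=s\rho^2 .
$$
We always take $\rho$ so large that $g\geq g_*$ for $s\in J$. The lowest mode of the guide and its eigenvalue are
$$
\chi(t,\cdot)=\mathcal D_t\varphi_g,\qquad\lambda(t)=-\delta(t)\beta(s),\qquad\text{where }\ \beta(s)=s-\rho^{-2}\mu(s\rho^2)\in(0,s).
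$$
For a spectral parameter $z$ and a large number $T$, put
\begin{gather*}
k(t)=\sqrt{z+\delta(t)\beta(s)},\qquad k_\infty=\sqrt{z+\delta_\infty\beta(s)},\\
v(t)=\int_{\R^n}U\chi^2\,dy,\qquad S(t)=\int_T^t\Bigl(k-\frac v{2k}\Bigr)dt'.
\end{gather*}
The square roots have positive real parts.

Next we place a source near $t=T$ that emits the lowest mode in the outward direction only. Choose a real $\zeta\in C_0^\infty(-1,0)$ such that
$$
A(k):=i\int e^{-ikt}\zeta(t)\,dt\neq0\qquad\text{for real $k$ with }k^2\leq\max I+\max J .
$$
A narrow nonnegative bump will do. For $z=E\in I$, $s\in J$ and $\eta,L>0$, define
\begin{align}
f(t,y)&=\bigl((D+k_\infty)\zeta\bigr)(t-T)\,\chi(t,y),\qquad u=(H_s-z-i\eta)^{-1}f,\label{fu}\\
Y(t,y)&=A(k_\infty)\,e^{iS(t)-\eta(t-T)/(2k_\infty)}\,\chi(t,y)\,\mathbf 1_{[T,T+L/\eta]}(t).\notag
\end{align}
Since $S$ and $\chi$ are real for these values of the parameters,
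\begin{equation}\label{normY}
\eta\|Y\|^2=k_\infty|A(k_\infty)|^2\bigl(1-e^{-L/k_\infty}\bigr).
\end{equation}

\begin{proposition}\label{main}
In both cases {\rm(A)} and {\rm(B)} there are numbers $\rho_*$ and $t_*$, depending only on $d,\delta,M,I,J$, with the following property. If $\rho\geq\rho_*$, $t_0\geq t_*$, $L>0$, and $\psi$ is a test function, then
$$
\lim_{T\to\infty,\ \eta\downarrow0}\ \iint\eta\|u-Y\|^2\,\psi\,dE\,ds=\iint k_\infty|A(k_\infty)|^2e^{-L/k_\infty}\psi\,dE\,ds .
$$
This is a joint limit in $(T,\eta)$. It is uniform over all $U$ that satisfy \eqref{U1} and \eqref{U2} with the same $M_1,T_1,M,b$. In case {\rm(A)}, $t_*=1$ and $\rho_*$ does not depend on $I$.
\end{proposition}

Thus, for large $L$ and $T$, almost all of the emitted wave travels to infinity inside the guide. The proof is given in Section~\ref{sec4}. Guides in different directions carry orthogonal waves, and this gives a lower bound on the multiplicity.

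\begin{lemma}\label{lN}
Let $H=-\Delta+U_0-\sum_{j=1}^Ns_jP_j$, where $s_j\in J$ and the guides $P_j$ have distinct directions. Suppose that, for each $j$, Proposition~\ref{main} applies to $P_j$ and $U=U_0-\sum_{l\ne j}s_lP_l$, with $M_1,T_1,M,b$ independent of the $s_l$. Then $\mult(E)\geq N$ for almost every $(E,s_1,\dots,s_N)\in I\times J^N$.
\end{lemma}

\begin{proof}
Let $f_j,u_j,Y_j$ be the functions $f,u,Y$ of the $j$-th guide. By \eqref{normY}, $\eta\|Y_j\|^2\geq c_1>0$ for $L\geq1$, where $c_1$ does not depend on $E,s_j,L,T,\eta$. By \eqref{decay}, the integral of $|Y_j|^2$ over the complement of any cone around the $j$-th direction stays bounded as $\eta\downarrow0$. Hence $\eta(Y_j,Y_l)\to0$ for $j\neq l$.

Let $\Omega$ be a compact box in the interior of $I\times J^N$. In case (A) this means an interval in the interior of $I$. Given $\epsilon>0$, we use the proposition to choose first $L\geq1$ and then $T$ so that
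$$
\limsup_{\eta\downarrow0}\int_\Omega\sum_j\eta\|u_j-Y_j\|^2\,dE\,ds_1\cdots ds_N\leq\epsilon .
$$
By Fatou's lemma and Chebyshev's inequality,
$$
\liminf_{\eta\downarrow0}\sum_j\eta\|u_j-Y_j\|^2<c_1/4
$$
on $\Omega$ outside a set of measure at most $4\epsilon/c_1$. Wherever this inequality holds, the matrix $\bigl(\eta(u_j,u_l)\bigr)$ is bounded below by $c_1/4+o(1)$ along a sequence $\eta\downarrow0$.

For fixed $s_1,\dots,s_N$, each $f_j$ is a combination of two vectors that do not depend on $E$, with coefficients that do not depend on $\eta$. Lemma~\ref{lmult}, applied to these $2N$ vectors, shows that for almost every $E$ the matrix $\bigl(\eta(u_j,u_l)\bigr)$ has a limit of rank at most $\mult(E)$. Consequently, the subset of $\Omega$ where $\mult(E)<N$ has measure at most $4\epsilon/c_1$. Both $\epsilon$ and $\Omega$ are arbitrary.
\end{proof}

We can now construct the perturbations. Choose pairwise disjoint open circular cones $\mathcal C_j$, $j\geq1$, with vertex $0$, axes $e_j$ and half-apertures $\vartheta_j<\pi/4$. Given widths $\rho_j$, let $P_j$ be the guide with direction $e_j$, width $\rho_j$ and starting point $t_j\geq j$. We take $t_j$ so large that $P_j$ is supported in $\mathcal C_j$ and $|y|\leq t^{3/4}$ on its support. The supports are then disjoint and locally finite, and
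\begin{equation}\label{Pj}
P_j(x)+|x\cdot\nabla P_j(x)|\leq C\delta(|x|)
\end{equation}
with $C$ independent of $j$. Furthermore,
$$
\|P_j\|_\delta^2\leq C\rho_j^n\int_{t_j}^\infty\delta(t)^{(3-d)/2}\,t^{1-d}\,dt .
$$
For $d\geq3$ this integral converges by \eqref{rate}. For $d=2$ it converges if $\int_1^\infty\sqrt\delta\,t^{-1}dt<\infty$. In these cases we increase $t_j$ so that $\|P_j\|_\delta\leq2^{-j}$.

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t3}]
Take $\rho_j=j$. Let $O$ be a random rotation with Haar distribution, let $\omega_j$ be uniformly distributed on $[-1,1]$, and let all these variables be independent. Put
\begin{equation}\label{Q}
Q_\omega(x)=-\varepsilon_1\sum_{j\geq1}\omega_jP_j(Ox),\qquad\omega=(O,\omega_1,\omega_2,\dots).
\end{equation}
For small $\varepsilon_1>0$ this potential satisfies the stated bounds.

Fix $V\in X_\delta$ and $\alpha\neq0$. The depths $s_j=\alpha\varepsilon_1\omega_j$ are uniformly distributed on $[-\bar s,\bar s]$, where $\bar s=|\alpha|\varepsilon_1$. Put $J=[\bar s/2,\bar s]$. Fix a rotation $O$ such that $V$ satisfies the conclusion of Lemma~\ref{ldir}(ii) for each of the rotated guides. Almost every $O$ has this property.

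For the $j$-th guide, the rest of the potential is $U=V-\sum_{l\neq j}s_lP_l(O\,\cdot)$. By \eqref{Pj}, it satisfies \eqref{U1} with a constant $M=M_1$ that depends neither on $j$ nor on the $s_l$. By Lemma~\ref{ldir}, it satisfies \eqref{U2} with $b$ independent of the $s_l$. Since $\rho_j,t_j\to\infty$, for each compact interval $I\subset(0,\infty)$ case (B) of Proposition~\ref{main} applies to all guides with $j\geq j(I)$.

Choose $N$ such indices, freeze the other depths and apply Lemma~\ref{lN}. By Fubini's theorem, almost surely on the event that the $N$ chosen depths lie in $J$, we have $\mult(E)\geq N$ for almost every $E\in I$. There are countably many choices of indices, and almost surely $s_j\in J$ for infinitely many $j$. Hence, almost surely, $\mult(E)=\infty$ almost everywhere on $I$. It remains to exhaust $(0,\infty)$ by a sequence of intervals. The assertion about prevalence is checked in the Appendix.
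\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Take $\delta(t)=(1+t)^{-\sigma}$ and $Q=-s\sum_jP_j$, where $s>0$ is small. Put
$$
M^{(j)}=\tfrac12s\,(1+\cos^\sigma\vartheta_j)<s .
$$
Choose $\rho_j\geq\rho_*$, where $\rho_*$ corresponds to case (A) with $M=M^{(j)}$, and then choose $t_j$ as above. The required bounds on $Q$ follow from \eqref{Pj} and $\|P_j\|_\delta\leq2^{-j}$.

Fix $j$, and let $t=x\cdot e_j$ and $U=V-s\sum_{l\neq j}P_l$. On the support of any $P_l$ we have $x\cdot e_l\geq|x|-|x|^{3/4}$. Thus $\sum_lP_l\leq(1+o(1))\delta(|x|)$ as $|x|\to\infty$. Outside $\mathcal C_j$ we have $|x|\geq t/\cos\vartheta_j$. Also $|V|=o(\delta(t))$ uniformly in $y$, because $\sigma<\gamma$. It follows that
$$
U(t,y)\geq-\bigl(s\cos^\sigma\vartheta_j+o(1)\bigr)\delta(t),\qquad t\to\infty,
$$
so \eqref{U1} holds with $M=M^{(j)}$. Moreover, $\delta\,b_V^2\leq Ct^{\sigma-2\gamma}$ is integrable, and \eqref{U2} follows with the help of Lemma~\ref{ldir}(i). Lemma~\ref{lN} now gives $\mult(E)\geq N$ almost everywhere on $I$, for all $N$ and $I$.
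\end{proof}

\section{Transmission along a guide}\label{sec4}

It remains to prove Proposition~\ref{main}.

\medskip

{\it Choice of the parameters.} In case (A), put $\theta=0$ and $t_*=\epsilon_0=1$. In case (B), put $E_-=\min I$ and choose $\theta>0$ so that
$$
\theta\delta_\infty<1<\theta(\delta_\infty+E_-/M).
$$
Then choose $\epsilon_0>0$ and $t_*\geq1$ so that
\begin{equation}\label{theta}
\theta\delta(t)\leq1-\epsilon_0\qquad\text{for }t\geq t_* .
\end{equation}
This inequality holds in case (A) as well.

For $(E,s_0)\in I\times J$ and $t\geq t_*$, set $g_0=s_0\rho^2$ and
$$
\nu=\frac{1-\theta\delta(t)\beta'(s_0)}{2\bigl(E+\delta(t)\beta(s_0)\bigr)} .
$$
Since $\beta'(s_0)=1-\mu'(g_0)\in[0,1]$, we have $\nu\geq\nu_0:=\epsilon_0/(2\max I+2\max J)$. Consider the quadratic form
\begin{align*}
\mathfrak q(\xi)&=\nu\bigl((K_{g_0}-\mu(g_0)-M\rho^2W)\xi,\xi\bigr)+\theta\rho^2\bigl((W-\mu'(g_0))\xi,\xi\bigr)\\
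&=\nu\bigl((K_{g_1}-\mu(g_0))\xi,\xi\bigr)-\theta\rho^2\mu'(g_0)\|\xi\|^2,
\end{align*}
where $g_1=\rho^2(s_0-M+\theta/\nu)$. In case (A), $g_1=\rho^2(s_0-M)$. In case (B), for large $\rho$,
$$
1-\theta\delta\beta'(s_0)\leq1-\theta\delta_\infty+\mu'(g_0)\leq2\theta E_-/M .
$$
Hence $\nu\leq\theta/M$ and $g_1\geq g_0$. By Lemma~\ref{lgap}, $\rho^2\mu'(g_0)\to0$ as $\rho\to\infty$, uniformly in $s_0\in J$. The same lemma therefore provides $\rho_*$ such that, for $\rho\geq\rho_*$,
\begin{equation}\label{coer}
\mathfrak q(\xi)\geq\tfrac12\nu_0c_0\|\xi\|^2_{\mathcal H^1}\qquad\text{for all }\xi\perp\varphi_{g_0}.
\end{equation}
In case (A) the only requirement is $\rho_*^2(s_0-M)\geq g_*$, which does not involve $I$.

From now on $\rho\geq\rho_*$ and $t_0\geq t_*$ are fixed. The constants $c,C$ may depend on the fixed data. They do not depend on $E,s_0,t,T,\eta$, on the particular $U$, or on the parameter $\tau$ that we introduce next.

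\medskip

{\it Complex energy and complex depth.} Let $0<\eta\leq1$ and
$$
z=E+i\tau,\qquad s=s_0-i\theta\tau,\qquad0<\tau\leq\tau_0,
$$
where $\tau_0$ is sufficiently small. We use the formulas of Section 3 for $h,\chi,\lambda,k,v,S,f,u$ at these complex values. By \eqref{theta}, the imaginary part of $H_s-z-i\eta$ is
$$
-\eta-\tau(1-\theta P)\leq-\eta-\epsilon_0\tau .
$$
Hence this operator is invertible, and
\begin{equation}\label{res}
\|(H_s-z-i\eta)^{-1}\|_{L^2(\R^d)\to\mathcal H^2(\R^d)}\leq C/\tau .
\end{equation}

We regard $u$ as a function of $t$ with values in $L^2(\R^n)$. Until the end of Lemma~\ref{llim}, norms and inner products without a subscript refer to this space, and a prime on a function of $t$ denotes $\partial_t$. For $t>T$,
\begin{equation}\label{eq}
-u''+(h-\lambda+U-k^2-i\eta)u=0 .
\end{equation}
Put
$$
p=\int u\chi\,dy,\qquad q=u-p\chi,\qquad r=Du-ku .
$$
There is no complex conjugation in the definition of $p$. Since $\int\chi^2dy=1$, we have $\int q\chi\,dy=0$ and $\int\chi'\chi\,dy=0$.

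The function $\chi$ is real when $\tau=0$. Hence \eqref{rate}, \eqref{decay} and \eqref{U2} give
\begin{equation}\label{small}
\begin{gathered}
\|U\chi\|+|v|\leq C\delta b,\qquad\|U\im\chi\|+|\im v|\leq C\tau\delta b,\\
|(\chi,q)|=|(\chi-\bar\chi,q)|\leq C\tau\|q\|,\qquad\|\chi'\|+\|\chi''\|\leq C/t .
\end{gathered}
\end{equation}
Expanding $k^2=z+\delta\beta(s)$ in $\tau$, we find that
\begin{equation}\label{m}
m:=\frac{\bar k}{\re k}=1-i\tau\tilde\nu,\qquad\text{where }\ \tilde\nu=\frac{\im k}{\tau\re k}=\nu+O(\tau).
\end{equation}
In particular, $c\tau\leq\im k\leq C\tau$. The function $m$ depends on $t$ only through $\delta(t)$ and equals $1$ at $\tau=0$. Thus $|m'|\leq C\tau|\delta'|$.

We shall work with the inner product
$$
[u_1,u_2]=p_1\bar p_2+(q_1,q_2)=(G(t)u_1,u_2),
$$
where $u_j=p_j\chi+q_j$ is decomposed as above. Here $G(t)=\mathcal D_tG_0\mathcal D_t^{-1}$. The operator $G_0-1$ has finite rank, is built from $\varphi_g$ and $\bar\varphi_g$, depends smoothly on $\tau$, and vanishes at $\tau=0$. By \eqref{decay} and the bound $|\ell'|\leq C\ell/t$,
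$$
\|G-1\|\leq C\tau,\qquad\|G'\|\leq C\tau/t .
$$
Differentiating $[\chi,\chi]=1$ and using $[\chi',\chi]=\int\chi'\chi\,dy=0$, we get $(G'\chi,\chi)=0$. Therefore $|(G'u,u)|\leq C\tau t^{-1}\|q\|\|u\|$. Since $u'=i(ku+r)$, it follows that
\begin{equation}\label{adiab}
\bigl|\bigl((mG)'u',u\bigr)\bigr|\leq C\tau\Bigl(|\delta'|\,\|u\|+\frac{\|q\|+\|r\|}t\Bigr)\|u\| .
\end{equation}

\begin{lemma}\label{ltrans}
If $\tau_0$ is small and $t\geq\max(2t_0,T_1)$, then
$$
-\im\bigl(m[(h-\lambda+U-v)u,u]\bigr)\geq c\tau\delta\|q\|^2-C\tau\delta b^2\|u\|^2 .
$$
\end{lemma}

\begin{proof}
We have $(h-\lambda)\chi=0$ and $\int\chi\,(h-\lambda)q\,dy=0$. Substituting $u=p\chi+q$, we obtain
$$
[(h-\lambda+U-v)u,u]=\bigl((h-\lambda+U)q,q\bigr)+\mathcal E,
$$
where
$$
\mathcal E=2\int U\chi\re(\bar pq)\,dy-v\|q\|^2-(\chi,q)\int U\chi u\,dy .
$$
By \eqref{small}, $|\mathcal E|\leq C\delta b\|q\|\|u\|$ and $|\im\mathcal E|\leq C\tau\delta b\|q\|\|u\|$. Hence
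\begin{equation}\label{E}
|\im(m\mathcal E)|\leq C\tau\delta b\|q\|\|u\| .
\end{equation}

Put $\xi=\mathcal D_t^{-1}q$. Then
$$
((h-\lambda)q,q)=\ell^{-2}\bigl((K_g-\mu(g))\xi,\xi\bigr),\qquad g=g_0-i\theta\rho^2\tau .
$$
Recall that $\delta=\rho^2\ell^{-2}$ and that $W(y/\ell)=1$ for $|y|\geq2\ell$. By \eqref{U1},
$$
(Uq,q)\geq-\ell^{-2}M\rho^2(W\xi,\xi)-\int_{|y|<2\ell}|U||q|^2dy .
$$
Using \eqref{m} and expanding $\mu(g)$ at $g_0$, we arrive at
\begin{equation}\label{qq}
-\im\bigl(m((h-\lambda+U)q,q)\bigr)\geq\frac\tau{\ell^2}\bigl(\mathfrak q(\xi)-C\tau\|\xi\|_{\mathcal H^1}^2\bigr)-C\tau\int_{|y|<2\ell}|U||q|^2dy .
\end{equation}
Since $\int\xi\varphi_g\,dy=0$, we have $|(\xi,\varphi_{g_0})|\leq C\tau\|\xi\|$. The form $\mathfrak q$ is bounded on $\mathcal H^1$. Thus \eqref{coer} shows that, for small $\tau_0$, the first term on the right of \eqref{qq} is at least $c\tau\delta\|\xi\|^2_{\mathcal H^1}$.

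On the ball $|y|<2$, the function $\tilde U(y)=U(t,\ell y)/\delta$ is bounded by $M_1$ and has $L^2$ norm at most $Cb$. For every $\epsilon>0$,
$$
\int_{|y|<2\ell}|U||q|^2dy=\delta\int_{|y|<2}|\tilde U||\xi|^2dy\leq\epsilon\delta\|\xi\|_{\mathcal H^1}^2+C_\epsilon\delta b^2\|\xi\|^2 .
$$
Indeed, if $b(t)$ is below a threshold depending on $\epsilon$, then $\tilde U$ is small in $L^{n+1}$ of the ball, and the inequalities of H\"older and Sobolev apply. Otherwise $M_1\leq C_\epsilon b(t)^2$. To finish, take $\epsilon$ small and apply Young's inequality to \eqref{E}.
\end{proof}

The next lemma says that $u$ decays at least as fast as the guided wave $e^{iS}$, with a constant that grows only polynomially as $\tau\to0$. For this it is essential that all the error terms above contain the factor $\tau$.

\begin{lemma}\label{lenergy}
Let $R(t)=|e^{-iS(t)}|^2$. There is $T_0$, independent of $\tau$ and $\eta$, such that for $T\geq T_0$,
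$$
\sup_{t\geq T}R\|u\|^2+\int_T^\infty R\bigl(\|r\|^2+\delta\|q\|^2\bigr)dt\leq C\tau^{-3}.
$$
\end{lemma}

\begin{proof}
Fix $T'>T$ and put $R_1(t)=R(\min(t,T'))$. This is a bounded Lipschitz function with $R_1(T)=1$. Take the product $[\,\cdot\,,u]$ of equation \eqref{eq}, multiply by $mR_1$, and integrate by parts over $(T,\infty)$. The imaginary part of the result is
\begin{multline}\label{identity}
0=\im\bigl(m[u',u]\bigr)\big|_{t=T}+\int_T^\infty R_1\Bigl\{X-\eta[u,u]\\
+\im\bigl(m[(h-\lambda+U-v)u,u]\bigr)+\im\bigl((mG)'u',u\bigr)\Bigr\}dt,
\end{multline}
where
$$
X=\im\Bigl(m[u',u']-m(k^2-v)[u,u]+\frac{R_1'}{R_1}\,m[u',u]\Bigr).
$$
By \eqref{res}, the boundary term is $O(\tau^{-2})$.

Since $u'=i(ku+r)$ and $mk=|k|^2/\re k$, we have
\begin{align*}
\im\bigl(m[u',u']\bigr)&=-\frac{\im k}{\re k}\bigl(|k|^2[u,u]+[r,r]\bigr)-2\im k\,\re\bigl(m[r,u]\bigr),\\
\im\bigl(m(k^2-v)\bigr)&=\frac{|k|^2}{\re k}\bigl(\im k-\im(v/k)\bigr),\\
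\im\bigl(m[u',u]\bigr)&=\frac{|k|^2}{\re k}[u,u]+\re\bigl(m[r,u]\bigr).
\end{align*}
For $t<T'$ we have $R_1'/R_1=2\im k-\im(v/k)$, and all terms containing $[u,u]$ cancel:
$$
X=-\frac{\im k}{\re k}[r,r]-\im(v/k)\re\bigl(m[r,u]\bigr)\leq-c\tau\|r\|^2+C\tau\delta b^2\|u\|^2 .
$$
Here we used $|\im(v/k)|\leq C\tau\delta b$ and $\delta\leq1$. For $t>T'$ we have $R_1'=0$, and
\begin{align*}
X&=-\frac{\im k}{\re k}\bigl([u',u']+|k|^2[u,u]\bigr)+\im(mv)[u,u]\\
&\leq-c\tau\bigl(\|u'\|^2+\|u\|^2\bigr)+C\tau\delta b^2\|u\|^2 .
\end{align*}

Insert these bounds, Lemma~\ref{ltrans} and \eqref{adiab} into \eqref{identity}. In \eqref{adiab} use
$$
\frac{\|q\|+\|r\|}t\|u\|\leq\epsilon\bigl(\delta\|q\|^2+\|r\|^2\bigr)+\frac{C_\epsilon}{t^2\delta}\|u\|^2,
$$
and for $t>T'$ use also $\|r\|\leq\|u'\|+C\|u\|$. After division by $\tau$ we obtain
\begin{multline}\label{pre}
\int_T^{T'}R\bigl(\|r\|^2+\delta\|q\|^2\bigr)dt+R(T')\int_{T'}^\infty\bigl(\|u'\|^2+\|u\|^2\bigr)dt\\
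\leq C\tau^{-3}+C\int_T^\infty BR_1\|u\|^2dt,
\end{multline}
where
$$
B=\delta b^2+|\delta'|+\frac1{t^2\delta}.
$$
By \eqref{rate} and \eqref{U2}, $B\in L^1(1,\infty)$.

Now $\sup_{t\geq T'}\|u(t)\|^2\leq\int_{T'}^\infty(\|u'\|^2+\|u\|^2)\,dt$. If $T_0$ is so large that $C\int_{T_0}^\infty B\,dt\leq1/2$, then the part $t>T'$ of the last integral in \eqref{pre} is absorbed by the left side. Hence, for every $T'>T$,
$$
R(T')\|u(T')\|^2+\int_T^{T'}R\bigl(\|r\|^2+\delta\|q\|^2\bigr)dt\leq C\tau^{-3}+C\int_T^{T'}BR\|u\|^2dt .
$$
Gronwall's inequality completes the proof.
\end{proof}

{\it The amplitude of the guided wave.} Consider the two numbers
\begin{align*}
\mathcal A&=\eta\int_T^{T+L/\eta}p(t)\,e^{-iS(t)-\eta(t-T)/(2k_\infty)}\,dt,\\
\mathcal F&=\int_\R p(t)\,\bigl((-D+k_\infty)\zeta\bigr)(t-T)\,dt .
\end{align*}
By Lemma~\ref{lenergy} and \eqref{res},
\begin{equation}\label{AF}
|\mathcal A|\leq CL\tau^{-3/2},\qquad|\mathcal F|\leq C\tau^{-1}.
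\end{equation}
Let
$$
u_0(t)=i\int_{-\infty}^te^{ik_\infty(t-t')}\zeta(t')\,dt' .
$$
This function solves $(D-k_\infty)u_0=\zeta$. It vanishes for $t\leq-1$ and equals $A(k_\infty)e^{ik_\infty t}$ for $t\geq0$.

\begin{lemma}\label{llim}
Fix $\tau\in(0,\tau_0]$ and $L>0$. As $T\to\infty$ and $\eta\downarrow0$, uniformly in $U$,
$$
\mathcal A\to\mathcal A_0:=k_\infty A(k_\infty)\bigl(1-e^{-L/k_\infty}\bigr),\qquad\mathcal F\to\mathcal F_0:=\int_\R(\zeta+2k_\infty u_0)\,\zeta\,dt .
$$
\end{lemma}

\begin{proof}
Put $\tilde u(t,y)=u_0(t-T)\chi(t,y)$. For $T\geq2t_0+1$,
$$
(H_s-z-i\eta)\tilde u-f=(k_\infty^2-k^2-i\eta+U)\tilde u-2u_0'(t-T)\chi'-u_0(t-T)\chi'' .
$$
Since $\im k_\infty\geq c\tau$, the function $u_0$ decays exponentially. By \eqref{small} and \eqref{U2}, the right side tends to zero in $L^2(\R^d)$. It follows from \eqref{res} that $u-\tilde u\to0$ in $\mathcal H^2(\R^d)$. Therefore
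$$
\mathcal F\to\int u_0\,(-D+k_\infty)\zeta\,dt=\int\zeta\,(D+k_\infty)u_0\,dt=\mathcal F_0 .
$$

To find the limit of $\mathcal A$, we follow the outgoing amplitude
$$
Z(t)=\int(Du+ku)\chi\,dy=2kp+\int r\chi\,dy .
$$
The convergence in $\mathcal H^2$ gives $Z(T)\to2k_\infty A(k_\infty)$. Equation \eqref{eq} and the identity $\int\chi D\chi\,dy=0$ imply that, for $t>T$,
$$
DZ=kZ+(i\eta-v)p-\int U\chi q\,dy+(Dk)p+\int(2kq+r)D\chi\,dy .
$$
Expressing $p$ through $Z$ in the second term, we get
\begin{equation}\label{ode}
DZ=\Bigl(k-\frac v{2k}+\frac{i\eta}{2k_\infty}\Bigr)Z+Z_1,
\end{equation}
where
$$
|Z_1|\leq C\Bigl(\delta b+\frac1t\Bigr)\bigl(\|q\|+\|r\|\bigr)+C\eta\|r\|+C\Bigl(|\delta'|+\eta\bigl(\delta(T)-\delta_\infty\bigr)\Bigr)\|u\| .
$$
Note that $(\delta b+1/t)^2\leq2\delta B$. Lemma~\ref{lenergy} and the Schwarz inequality give
\begin{multline*}
\int_T^{T+L/\eta}R^{1/2}|Z_1|\,dt\\
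\leq C\tau^{-3/2}\Bigl\{\Bigl(\int_T^\infty B\,dt\Bigr)^{1/2}+\sqrt{\eta L}+(1+L)\bigl(\delta(T)-\delta_\infty\bigr)\Bigr\}\longrightarrow0 .
\end{multline*}
Integrating \eqref{ode}, we conclude that
$$
Z(t)\,e^{-iS(t)+\eta(t-T)/(2k_\infty)}\longrightarrow2k_\infty A(k_\infty)
$$
uniformly on $[T,T+L/\eta]$. Finally, substitute $p=(Z-\int r\chi\,dy)/(2k)$ into the definition of $\mathcal A$. The term with $r$ contributes $O(\tau^{-3/2}\sqrt{\eta L})$. The term with $Z$ tends to $A(k_\infty)\int_0^Le^{-t/k_\infty}dt=\mathcal A_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
For fixed $T$, $U$ and $\eta>0$, the operator $H_s-z-i\eta$ is invertible also at $\tau=0$. Hence $\mathcal A$ and $\mathcal F$ are holomorphic functions of $(z,s)$ near the set described in Lemma~\ref{lbv}. The same is true of $\mathcal A_0$ and $\mathcal F_0$.

Take any sequence of triples $(T,\eta,U)$ with $T\to\infty$ and $\eta\downarrow0$. By \eqref{AF} and Lemma~\ref{llim}, we may apply Lemma~\ref{lbv} to $\mathcal A-\mathcal A_0$ and to $\mathcal F-\mathcal F_0$. Thus, for \emph{real} $(E,s)$, both differences tend to zero after integration against any test function.

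For real $(E,s)$, the definitions give, in $L^2(\R^d)$,
$$
\eta\|u\|^2=\im(u,f)=\im\mathcal F,\qquad\eta(u,Y)=\overline{A(k_\infty)}\,\mathcal A .
$$
By \eqref{normY}, $\overline{A(k_\infty)}\,\mathcal A_0=\eta\|Y\|^2$. Moreover,
$$
\im\mathcal F_0=2k_\infty\iint_{t'<t}\cos\bigl(k_\infty(t-t')\bigr)\zeta(t)\zeta(t')\,dt'dt=k_\infty|A(k_\infty)|^2 .
$$
Use the test functions $\psi$ and $\overline{A(k_\infty)}\,\psi$, where we may assume that $\psi$ is real. We see that the integral of
$$
\eta\|u-Y\|^2=\eta\|u\|^2-2\eta\re(u,Y)+\eta\|Y\|^2
$$
against $\psi$ tends to the integral of
$$
k_\infty|A(k_\infty)|^2-\eta\|Y\|^2=k_\infty|A(k_\infty)|^2e^{-L/k_\infty}
$$
against $\psi$. Since the sequence was arbitrary, the convergence is uniform in $U$.
\end{proof}

\section{Appendix}

Here we prove Theorem~\ref{t2} and the last assertion of Theorem~\ref{t3}. In each case $\mathcal K$ is the convex set in question, and $\mathcal N\subset\mathcal K$ is the Borel set of potentials without full a.c.\ spectrum.

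\medskip

{\it Prevalence.} In the setting of Theorem~\ref{t3}, the guides satisfy $\|P_j\|_\delta\leq2^{-j}$. In Theorem~\ref{t2}, let $1<a\leq d-1$ and take $\delta\equiv1$. Then
$$
\int P_j^2(1+|x|)^{-a}dx\leq C\rho_j^n\,t_j^{1-a},
$$
so we can again increase $t_j$ until $P_j$ has norm at most $2^{-j}$ in the ambient Hilbert space.

In both cases, \eqref{Q} defines a continuous map from the compact space $SO(d)\times[-1,1]^{\mathbb N}$ into this Hilbert space. Hence the law of $Q_\omega$ has compact support. For small $\varepsilon_1$, the support lies in $\varepsilon\mathcal K\cap\{\|V\|<\varepsilon\}$.

Let $V$ be any element of the Hilbert space. If $V+Q_\omega\in\mathcal K$ for at least one $\omega$, then $V\in X_\delta$; in Theorem~\ref{t2} this uses $a\leq d-1$. By Section 3, the event $V+Q_\omega\in\mathcal N$ then has probability zero. Thus the law of $Q_\omega$ vanishes on every translate of $\mathcal N$, and $\mathcal N$ is shy.

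\medskip

{\it Failure of prevalence for $a>d-1$.} We use wide barriers, in the spirit of Simon and Spencer \cite{SS}. Let $\Sigma$ be the union of the shells $2^j\leq|x|\leq2^j+j^2$, $j\geq5$.

\begin{proposition}\label{barrier}
If $V$ is bounded and real, and $V\geq E_0$ on $\Sigma$, then $H=-\Delta+V$ has no a.c.\ spectrum below $E_0$.
\end{proposition}

\begin{proof}
Let $H_j$ be the Dirichlet realization of $-\Delta+V$ in the ball $|x|<2^j+j^2$. It has at most $C2^{jd}$ eigenvalues below $E_0+1$. By the Borel--Cantelli lemma, for almost every $E<E_0$ we have $\|(H_j-E)^{-1}\|\leq2^{j(d+1)}$ for all large $j$.

Fix such an $E$ and a compactly supported $f\in L^2(\R^d)$. For large $j$, the function $(H_j-E)^{-1}f$ solves the homogeneous equation in the $j$-th shell, where $V-E\geq E_0-E>0$. By Agmon's estimate \cite{Agmon}, its $\mathcal H^1$ norm in a layer of unit thickness in the middle of the shell is at most $C2^{j(d+1)}e^{-cj^2}$. Cutting the function off in this layer, we obtain $w_j\in\mathcal H^2(\R^d)$ with
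$$
\|w_j\|\leq C2^{j(d+1)},\qquad\|(H-E)w_j-f\|\leq C2^{j(d+1)}e^{-cj^2}.
$$
For $\eta=e^{-cj^2}$ it follows that
$$
\eta\|(H-E-i\eta)^{-1}f\|^2\leq2\eta\|w_j\|^2+2\eta^{-1}\|(H-E)w_j-f\|^2\longrightarrow0 .
$$
By Lemma~\ref{lmult}, $\mult(E)=0$ for almost every $E<E_0$.
\end{proof}

If $a>d-1$, then $\sum_jj^22^{j(d-1-a)}<\infty$. Hence $V_0=\frac M2\mathbf 1_\Sigma$ belongs to $\mathcal K=\mathcal K_{a,M}$. Every element of $V_0+\frac14\mathcal K$ lies in $\mathcal K$ and is at least $M/4$ on $\Sigma$. By Proposition~\ref{barrier}, $\frac14\mathcal K\subset\mathcal N-V_0$. No probability measure on $\frac14\mathcal K$ vanishes on this translate of $\mathcal N$, so $\mathcal N$ is not shy. This completes the proof of Theorem~\ref{t2}. \qed

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

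\bibitem{AZ} R. M. Anderson and W. R. Zame, \emph{Genericity with infinitely many parameters}, Adv. Theor. Econ. \textbf{1} (2001), Article 1.

\bibitem{BY} S. Becker and M. Yang, \emph{Lenses make many points: Pure point spectrum disproves Simon's $L^2$ conjecture}, arXiv:2610.31637.

\bibitem{B} J. Bourgain, \emph{On random Schr\"odinger operators on $\mathbb Z^2$}, Discrete Contin. Dyn. Syst. \textbf{8} (2002), 1--15.

\bibitem{DK} P. Deift and R. Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. \textbf{203} (1999), 341--347.

\bibitem{D04} S. A. Denisov, \emph{Absolutely continuous spectrum of multidimensional Schr\"odinger operator}, Int. Math. Res. Not. 2004, no. 74, 3963--3982.

\bibitem{D06} S. A. Denisov, \emph{On the preservation of absolutely continuous spectrum for Schr\"odinger operators}, J. Funct. Anal. \textbf{231} (2006), 143--156.

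\bibitem{D08} S. A. Denisov, \emph{Schr\"odinger operators and associated hyperbolic pencils}, J. Funct. Anal. \textbf{254} (2008), 2186--2226.

\bibitem{Dsurvey} S. A. Denisov, \emph{Multidimensional $L^2$ conjecture: a survey}, arXiv:1203.4255.

\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. \textbf{27} (1992), 217--238.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{Killip} R. Killip, \emph{Perturbations of one-dimensional Schr\"odinger operators preserving the absolutely continuous spectrum}, Int. Math. Res. Not. 2002, no. 38, 2029--2061.

\bibitem{LNS} A. Laptev, S. Naboko and O. Safronov, \emph{Absolutely continuous spectrum of Schr\"odinger operators with slowly decaying and oscillating potentials}, Comm. Math. Phys. \textbf{253} (2005), 611--631.

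\bibitem{P} G. Perelman, \emph{Stability of the absolutely continuous spectrum for multidimensional Schr\"odinger operators}, Int. Math. Res. Not. 2005, no. 37, 2289--2313.

\bibitem{Saf} O. Safronov, \emph{Absolutely continuous spectrum of a typical Schr\"odinger operator with a slowly decaying potential}, arXiv:1111.5552.

\bibitem{SaSt} O. Safronov and G. Stolz, \emph{Absolutely continuous spectrum of Schr\"odinger operators with potentials slowly decaying inside a cone}, J. Math. Anal. Appl. \textbf{326} (2007), 192--208.

\bibitem{Simon} B. Simon, \emph{Schr\"odinger operators in the twenty-first century}, in: Mathematical Physics 2000, Imperial College Press, 2000, 283--288.

\bibitem{SS} B. Simon and T. Spencer, \emph{Trace class perturbations and the absence of absolutely continuous spectra}, Comm. Math. Phys. \textbf{125} (1989), 113--125.

\end{thebibliography}

\end{document}
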